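# Two neighbors suffice: asymptotically optimal random roadmaps via Poissonian coloring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drop random points one at a time into a region of $\mathbb R^d$, $d\ge2$, and join each to the two nearest earlier points. We prove that distances in this network converge to true shortest-path distances, with or without obstacles. Thus the RRG motion planner of Karaman and Frazzoli is asymptotically optimal with two connections per sample, where their theorem uses order $\log n$. One connection is not enough. We also show that the connection radius $\gamma n^{-1/d}$ works for every $\gamma>0$, and that in both cases the excess length along a free segment is $(\log n)^{-(d+1)/(2d-2)+o(1)}$. The proof colors points by their ancestors in the nearest-neighbor tree and follows lines of descent backwards in time, as in Aldous's study of Poissonian coloring.

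## 1 Introduction

A standard way to find short collision-free paths for a robot is to sample random configurations, join nearby ones by line segments, and search the resulting graph. Each segment must be tested against the obstacles, which is expensive. How many connections per sample are needed for the graph to contain asymptotically shortest paths?

The question is already interesting without obstacles. Take independent uniform points $U_1,U_2,\dots$ in the unit square, fix $k$, and for each $j$

> draw segments from $U_j$ to the $k$ points nearest to it among $U_1,\dots,U_{j-1}$.

For $k=1$ this builds a tree, so the route between two given points never improves. For $k$ growing like a suitable multiple of $\log j$, Karaman and Frazzoli [7] proved that route lengths converge to Euclidean distances. For fixed $k$ one might expect routes to stay too long by a constant factor, since a typical vertex offers only a bounded number of directions.

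We show that already for $k=2$ the routes become straight. Early edges are long and late edges are short, so the network contains edges on order $\log n$ different scales. Each scale supplies a few edges pointing in almost the right direction, and together these cover almost all of a route. The difficulty is to connect them, because for $k=2$ we cannot assume that any single scale percolates. We do this using the coloring process studied by Aldous [2].

### 1.1 Results, notation and plan of the proof

Let $d\ge2$. Let the *free space* $F\subset\mathbb R^d$ be bounded, open and connected. Fix a root $o\in F$, a step length $\eta>0$, an integer $k\ge1$ and a real $\gamma\ge0$. The *rapidly-exploring random graph* (RRG) starts with the single vertex $o$ and repeats the following iteration, in which $N$ is the current number of vertices.

> Draw a uniform sample $X$ from $F$ and find the nearest vertex $y$. Let $x$ be the point of $[y,X]$ at distance $\min(\eta,|X-y|)$ from $y$. If $[y,x]\not\subset F$, do nothing. Otherwise add the vertex $x$, and join it to the $k$ nearest vertices and to all vertices within distance $\gamma N^{-1/d}$, omitting segments that leave $F$.

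Write $D_n(u,v)$ for the length of the shortest path between vertices $u,v$ after $n$ iterations. Write $\operatorname{dist}_F(u,v)$ for the infimum of the lengths of polygonal paths from $u$ to $v$ in $F$.

**Theorem 1.** *Suppose $k\ge2$ or $\gamma>0$. Almost surely the vertices are dense in $F$, and*
$$D_n(u,v)\to\operatorname{dist}_F(u,v)\quad\text{for all vertices }u,v .$$
*In particular, for every nonempty open goal set in $F$, the length of the best path from $o$ to the goal converges to the infimum over paths in $F$.*

The last property is called *asymptotic optimality*. The excluded case $k=1$, $\gamma=0$ is the rapidly-exploring random tree, which does not have it [7]. So the condition is exact. We can also identify the speed of convergence. Put
$$\beta=\frac{d+1}{2(d-1)} .$$

**Theorem 2.** *Suppose $k\ge2$ or $\gamma>0$. Almost surely, for all distinct non-adjacent vertices $u,v$ with $[u,v]\subset F$,*
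$$D_n(u,v)-|u-v|=(\log n)^{-\beta+o(1)} .$$

Until section 6 we work in a model without boundary. Vertices are born according to a unit-rate Poisson process on $\mathbb R^d\times(0,\infty)$, and a fixed finite set $S$ of *seeds* is present at time $0$. Write $V_\tau$ for the set of vertices born by time $\tau$. In the graph $\mathcal G(k,\gamma)$, a vertex born at time $\tau>0$ is joined to its $k$ nearest predecessors and to all predecessors within distance $\gamma\tau^{-1/d}$. Its nearest predecessor is its *parent*, and iterating gives its *line of descent*. The first member of $V_m$ on that line, possibly the vertex itself, is its *time-$m$ ancestor*.

Fix distinct seeds $u,v$, and a ball $W$ containing all paths from $u$ to $v$ of length at most $2|u-v|+1$. Let $W^+$ be the $1$-neighborhood of $W$. We write $B(z,r)$ for an open ball and $\omega$ for the volume of the unit ball. Positive constants $c,C$ may depend on $d,k,\gamma,S,W$ and change from line to line.

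The letter $t$ always runs through the sequence $\exp(2^j)$, and
$$\Lambda=\log t .$$
*Eventually* means almost surely for all large $t$ in this sequence. By Borel–Cantelli, events that fail with probability $O(\Lambda^{-c})$ hold eventually.

The plan is as follows. Let $m$ be a small power of $t$, and color each vertex by its time-$m$ ancestor.

- Section 2 shows that at time $t$ each color nearly fills a ball much larger than the spacing between vertices.
- Section 3 deduces that any division of the colors into two classes has a large interface, which new edges must cross. This gives routes that are too long by at most a power of $\Lambda$.
- Section 4 builds a nearly straight polygon consisting of edges of the graph, apart from gaps so short that these crude routes can fill them.
- Section 5 proves the matching lower bound, and section 6 returns to the RRG.

### 1.2 Background and related models

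Karaman and Frazzoli [7] introduced the RRG. They proved asymptotic optimality with $K\log N$ neighbors for $K>e(1+1/d)$, and with radius of order $(\log N/N)^{1/d}$. They also showed that no fixed $k$ suffices in the batch model, where all points are sampled before any edges are drawn.

The closest earlier result is that of Solovey and Kleinbort [13]. Using continuum percolation, they showed that radius $\gamma N^{-1/d}$, with $\gamma$ above a critical value, gives paths within a constant factor of optimal for several planners, including the RRG. Theorem 1 shows that for the RRG the factor is $1$ and no lower bound on $\gamma>0$ is needed. Roadmap spanners [9] also give constant-factor guarantees. Janson, Ichter and Pavone [6] obtain exact optimality from deterministic samples with degrees tending to infinity arbitrarily slowly. To our knowledge it was open whether the RRG is asymptotically optimal for any fixed $k$ or $\gamma$.

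The parent edges form the on-line nearest-neighbor tree [10]. Aldous [2] proved that in the plane its color classes converge to a random partition. See also Preater [11], and Basdevant, Blanc, Curien and Singh [4], who study the boundaries. From [2] we take the backward exploration of a line of descent, its control through the volume of an excluded region, and the principle that each scale gives a fresh chance of coalescence. We prove the version we need, in all dimensions.

Three other ingredients are familiar. Sprinkling combined with a union bound over bipartitions goes back to Ajtai, Komlós and Szemerédi [1]. The covering in section 4 resembles Mandelbrot's random cutouts [8], and Aldous and Kendall [3] used isotropic random lines to build nearly straight routes. The volume estimate in section 5 is similar to those in entropy-controlled last-passage percolation [5].

## 2 The territory of an old vertex

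For a small constant $\kappa>0$ put
$$m=t^{\kappa/4},\qquad s=t^{\kappa-1/d}.$$
Call the members of $V_m$ *old*. The *color* of a vertex is its time-$m$ ancestor. The color of a location $z\in\mathbb R^d$ is the color of the nearest member of $V_t$.

**Proposition 3.** *There is $\kappa=\kappa(d)\in(0,1/(8d)]$ such that eventually, for every old $x\in W$, all but a fraction $t^{-\kappa/4}$ of the volume of $B(x,2s)$ has color $x$.*

We first record some rough uniform estimates for use in later sections.

### 2.1 Uniform bounds on spacing and displacement

Put
$$\rho(\tau)=\tau^{-1/d}(\log\tau)^{2/3},\qquad \lambda(\tau)=\tau^{-1/d}(\log\tau)^{d+1}.$$

**Lemma 4.** *Let $W'$ be any ball. Almost surely, for all large real $\tau$:*

*(a) every ball of radius $\rho(\tau)$ centered in $W'$ contains at least $k$ vertices born before $\tau$, and at most $(\log\tau)^d$ members of $V_\tau$;*

*(b) the line of descent from any vertex in $W'$ to its time-$\tau$ ancestor has length at most $\lambda(\tau)$.*

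*Proof.* For (a), compare with balls of radius a constant multiple of $\rho(\tau)$, centered on a grid, at times that are powers of $2$. The Poisson means have order $(\log\tau)^{2d/3}$, so each required bound fails with probability at most $\exp(-c(\log\tau)^{4/3})$. There are $O(\tau)$ grid points, and Borel–Cantelli applies.

For (b), let $W''$ be the $1$-neighborhood of $W'$, let $\tau'$ be a power of $2$, and put $g=\lceil(\log\tau')^d\rceil$. Consider sequences of $g$ vertices born in $(\tau',2\tau']$ that start in $W''$, have decreasing birth times, and have steps of length at most $\rho(\tau')$. Their expected number is at most
$$C\tau'\,\big(\omega(\log\tau')^{2d/3}\big)^{g-1}/g!\,,$$
which is summable over $\tau'$. So for large $\tau'$ there are none.

By (a) for $W''$, the vertices of a line of descent born in $(\tau',2\tau']$ therefore contribute length at most $g\rho(\tau')$, up to the time the line leaves $W''$. The sum over $\tau'\ge\tau/2$ is $o(\lambda(\tau))$. In particular the line does not leave $W''$. ∎

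### 2.2 The excluded volume

In this subsection there are no seeds. Start from a location $z_0$ and a time $\tau_0>0$. Let $z_{i+1}$ be the Poisson point nearest to $z_i$ among those born before $\tau_i$, and let $\tau_{i+1}$ be its birth time. Put
$$r_i=|z_{i+1}-z_i|,\qquad K_i=\bigcup_{j<i}B(z_j,r_j).$$
Given the history $\mathcal H_i$ of the first $i$ steps, the points born before $\tau_i$ form a Poisson process outside $K_i$, and there are none inside. Hence, as in [2, section 2], the variables
$$E_i=\tau_i\operatorname{vol}(K_{i+1}\setminus K_i),\qquad \xi_i=\tau_{i+1}/\tau_i$$
are independent of each other and of $\mathcal H_i$. They are respectively Exponential(1) and uniform on $(0,1)$. Moreover
$$E_i/\tau_i\le\omega r_i^d\le\operatorname{vol}(K_{i+1}).\tag{1}$$

Fix a point $x$, and say that *capture* occurs at step $i$ if $r_i>|z_i-x|$. This means that a vertex planted at $x$ at time $0$ would be preferred to $z_{i+1}$.

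**Lemma 5.** *There is $q=q(d)<1$ such that the probability of no capture at steps $0,\dots,g-1$ is at most $(1+\tau_0^{1/d}|z_0-x|)\,q^g$.*

*Proof.* Define
$$R_i=\tau_i^{1/d}|z_i-x|,\qquad b_i=(\tau_i\operatorname{vol}(K_i)/\omega)^{1/d},\qquad e_i=(E_i/\omega)^{1/d}.$$
By the upper bound in (1) and subadditivity of the $d$th root,
$$b_{i+1}\le\xi_i^{1/d}(b_i+e_i),\qquad R_{i+1}\le\xi_i^{1/d}(R_i+b_i+e_i).$$
Put $Y_i=R_i+2d\,b_i$. Since $\mathbb E\,\xi_i^{1/d}=d/(d+1)$, we obtain
$$\mathbb E[Y_{i+1}\mid\mathcal H_i]\le aY_i+C_0,\qquad a=\frac{2d+1}{2d+2},$$
with $C_0=C_0(d)$. By the lower bound in (1), capture at step $i$ has conditional probability at least $\exp(-\omega Y_i^d)$. So for $0<\varepsilon\le1$,
$$\mathbb E\big[(1+\varepsilon Y_{i+1})1_{\{\text{no capture at }i\}}\mid\mathcal H_i\big]\le 1+\varepsilon Y_i-\Delta(Y_i),$$
where $\Delta(y)=e^{-\omega y^d}+\varepsilon((1-a)y-C_0)$.

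Let $y_*=2C_0/(1-a)$, and choose $\varepsilon$ with $\varepsilon C_0\le\frac12e^{-\omega y_*^d}$. Then $\Delta(y)\ge\frac12e^{-\omega y_*^d}$ for $y\le y_*$, and $\Delta(y)\ge\varepsilon(1-a)y/2$ for $y\ge y_*$. Thus $\Delta(y)\ge(1-q)(1+\varepsilon y)$ for some $q<1$. Now iterate, noting that $Y_0=R_0$. ∎

### 2.3 Proof of Proposition 3

Let $g=\lfloor(\log_2t)/(4d)\rfloor$, and choose $\kappa\le1/(8d)$ so small that $q^g=O(t^{-2\kappa})$. Outside an event of probability $O(m^2t^{-1/2})$, every old vertex in $W$ is at distance more than $t^{-1/(2d)}$ from all other old vertices. Condition on such a configuration $V_m$.

Take an old $x\in W$ and a location $z_0\in B(x,2s)$. Run the exploration of section 2.2 among the points born after $m$, measuring time from $m$ and starting at $\tau_0=t-m$. A step without capture at most doubles the distance to $x$. So for $i\le g$, up to and including the first capture,
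$$|z_i-x|\le2^{g+1}s\le2t^{-5/(8d)}<\tfrac12t^{-1/(2d)},$$
and $x$ is the old vertex nearest to $z_i$. The exploration therefore follows the true line of descent until capture, at which step the true line moves to $x$.

By Lemma 5, the location $z_0$ fails to have color $x$ with probability $O(t^{\kappa}q^g)=O(t^{-\kappa})$. Integrate over $z_0$, apply Markov's inequality, and sum over the old vertices in $W$, whose expected number is $O(m)$. The conclusion of the proposition fails with probability $O(t^{-\kappa/2})$. ∎

## 3 Connecting the colors

In sections 3 and 4 we assume $k\ge2$ or $\gamma>0$.

**Proposition 6.** *Eventually, any two old vertices $x,y\in W$ are joined by a path of length at most*
$$\Lambda^C\big(|x-y|+m^{-1/d}\big)$$
*whose edges are created during $(m,2t]$.*

Write $\rho=\rho(t)$, $\lambda=\lambda(m)$ and $\delta=\rho\Lambda^{-2d}$, so that $\delta\ll\rho\ll s\ll\lambda$. Throughout this section we condition on the process up to time $t$. We assume that it satisfies the conclusions of Proposition 3, of Lemma 4(a) at times $m$ and $t$, and of Lemma 4(b) at time $m$ for vertices of $V_t$. Here $W'$ is the $2$-neighborhood of $W$. These assumptions hold eventually.

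### 3.1 Every interface is large

Let $x,y\in W$ be old, and let $\mathcal A$ be a set of colors containing $x$ but not $y$. Let $A$ be the set of locations whose color is in $\mathcal A$. Call $z$ a *site* if its distance from $V_t$ is at least $4\delta$ and exactly half the volume of $B(z,\delta)$ lies in $A$.

**Lemma 7.** *For large $t$ there are at least $t^{\kappa/2}$ sites within distance $s+\rho$ of $[x,y]$, at mutual distances at least $8\rho$.*

*Proof.* Start with the closed balls of radius $4\delta$ about the points of $V_t\cap W^+$. Whenever two balls meet, replace them by a ball containing both, with radius the sum of their radii.

No ball is ever formed from more than $\Lambda^d$ original balls. Indeed, the first such ball would have radius at most $8\delta\Lambda^d<\rho$, contradicting Lemma 4(a). So we finish with disjoint closed balls of diameter at most $8\rho\Lambda^{-d}$, each containing a vertex. By Lemma 4(a) they cover a fraction $O(\Lambda^{d-d^2})=o(1)$ of $B(x,s)$ and of $B(y,s)$.

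Let $f(z)$ be the proportion of $B(z,\delta)$ lying in $A$. This is a continuous function. By Proposition 3 and Fubini's theorem, its average is $1-o(1)$ on $B(x,s)$ and $o(1)$ on $B(y,s)$. So, for a set of $w$ filling at least half of $B(0,s)$, both $x+w$ and $y+w$ lie outside the final balls and
$$f(x+w)>\tfrac12>f(y+w).$$

For such $w$, follow the segment from $x+w$ to $y+w$, going around each final ball along its surface. This is possible because $d\ge2$. The curve stays within $\rho$ of that segment and at distance at least $4\delta$ from $V_t$. By the intermediate value theorem it contains a site.

The projections of these $w$ onto the hyperplane orthogonal to $y-x$ fill $(d-1)$-dimensional volume at least $cs^{d-1}$. A maximal $10\rho$-separated set of projections therefore has at least $c(s/\rho)^{d-1}\ge t^{\kappa/2}$ members. The corresponding sites are at least $8\rho$ apart. ∎

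### 3.2 The bridging step

**Lemma 8.** *For each site $z$ in Lemma 7 there is an event, determined by the births in $B(z,3\rho)$ during $(t,2t]$ and of probability at least $\exp(-C\Lambda^{2/3})$, on which the following holds. A path of length at most $C\rho$, with edges created during $(t,2t]$, joins two vertices of $V_t\cap B(z,2\rho)$, exactly one of which has color in $\mathcal A$.*

*Proof.* Suppose $k\ge2$. Require that exactly two points are born in $B(z,3\rho)$ during $(t,t+\rho^{-d}]$: first $p\in B(z,\delta)\cap A$, and then $p'\in B(z,\delta)\setminus A$. This has probability
$$\tfrac12e^{-3^d\omega}\big(\tfrac12\omega\delta^d\rho^{-d}\big)^2=c\Lambda^{-4d^2}.$$

Let $a$ and $b$ be the members of $V_t$ nearest to $p$ and $p'$ respectively. Then $|a-p|$ and $|b-p'|$ are at most $\rho$, and $a$ has color in $\mathcal A$ while $b$ does not. The parent of $p$ is $a$. Since $|p-p'|<2\delta$ and $p'$ is at least $3\delta$ from $V_t$, the two nearest predecessors of $p'$ are $p$ and $b$. So $a,p,p',b$ is the required path.

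Suppose instead $\gamma>0$, and put $r=\gamma(2t)^{-1/d}$. Choose a location in each of the two halves of $B(z,\delta)$, and let $a,b\in V_t$ be their nearest vertices. Along $[a,b]$ place between $1$ and $C\Lambda^{2/3}$ disjoint balls of radius $r/10$, so that any choice of one point from each gives a sequence from $a$ to $b$ with steps at most $r$. Require a birth in each ball during $(t,2t]$. These events are independent and have probability at least $c$ each. Consecutive points of the resulting sequence are joined by the radius rule. ∎

### 3.3 Proof of Proposition 6

Let $\mathcal C$ be the set of old vertices within $2\lambda$ of $[x,y]$. Covering that neighborhood by balls of radius $\rho(m)$ gives
$$\#\mathcal C\le\Lambda^C\big(1+m^{1/d}|x-y|\big).\tag{2}$$
Call two members of $\mathcal C$ *linked* if they are joined by a path of length at most $3\lambda$ with edges created during $(m,2t]$.

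Fix $\mathcal A\subset\mathcal C$ containing $x$ but not $y$. Suppose the event of Lemma 8 occurs at one of its sites. Extend the path given there by the lines of descent of its two ends. By Lemma 4(b) both ancestors lie in $\mathcal C$, and the total length is at most $2\lambda+C\rho\le3\lambda$. This is a link between $\mathcal A$ and $\mathcal C\setminus\mathcal A$.

The events at different sites are independent. So the probability that there is no such link is at most
$$\exp\big(-t^{\kappa/2}e^{-C\Lambda^{2/3}}\big).\tag{3}$$
By (2) and Lemma 4(a), for large $t$ there are at most $\exp(t^{\kappa/4})$ triples $(x,y,\mathcal A)$. Hence eventually every triple has a link.

It follows that $y$ can be reached from $x$ by links, since otherwise we could take $\mathcal A$ to be the set reachable from $x$. A shortest sequence of links gives a path of length at most $3\lambda\,\#\mathcal C$, and (2) completes the proof. ∎

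## 4 Construction of nearly straight routes

**Proposition 9.** *Eventually the seeds $u,v$ are joined by a path of length at most*
$$|u-v|+C\big((\log\Lambda)^3/\Lambda\big)^{\beta}$$
*whose edges are created during $(m^{1/4},2t]$.*

Define lengths and times by
$$\ell_i=m^{-1/(4d)}\Lambda^{-(d+2)i},\qquad t_i=\ell_i^{-d}.$$
Let $T$ be the last index with $t_T\le m^{1/2}$, so that $T\ge c\Lambda/\log\Lambda$. Put
$$L=\Lambda/(\log\Lambda)^3,\qquad\theta^2=L^{-\beta},\qquad\text{so that}\quad L^{(d+1)/2}\theta^{2(d-1)}=1.\tag{4}$$

We construct polygons from $u$ to $v$ in stages $0,\dots,T$. The stage-$i$ polygon is determined by the process up to time $t_i$ and has its corners in $V_{t_i}$. Each side is either a chosen parent edge or a *gap* of length at least $\ell_i$. Write $P_i$ for its length and $G_i$ for the total length of its gaps. Stage $0$ is the single gap $[u,v]$.

### 4.1 One stage of the construction

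Write $\ell=\ell_i$, and consider a gap $\sigma$ from stage $i-1$. The words *axial* and *lateral* refer to its direction. Mark off $\lfloor|\sigma|/(L\ell)\rfloor$ consecutive intervals of length $L\ell$ on $\sigma$. Around the middle third of each, place a coaxial cylinder $Z$ of radius $\theta\sqrt L\,\ell$. Call $Z$ *clean* if no member of $V_{t_{i-1}}$ is within $2\ell$ of it.

Let $\Gamma$ be the set of vectors with axial component in $[\ell/2,3\ell/4]$ and lateral component of length at most $\theta\ell$. For large $t$ these vectors are shorter than $\ell$. A *good pair* for a clean cylinder $Z$ is a pair $(p,q)$ of points born during $(t_{i-1},t_i]$ such that $p\in Z$, $q-p\in\Gamma$, and no third point born in this period lies in $B(p,2\ell)$.

The points of a good pair are each other's nearest neighbors in $V_{t_i}$. So the elder is the parent of the younger, and distinct good pairs for $Z$ share no point.

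Let $M$ be the number of good pairs for $Z$, and put $\tau=t_i-t_{i-1}$. By (4), the quantity $\mu=\tau^2\operatorname{vol}(Z)\operatorname{vol}(\Gamma)$ lies between two positive constants. Given the process up to time $t_{i-1}$, the multivariate Mecke formula gives
$$\mathbb EM=\mu e^{-\tau\omega(2\ell)^d}\ge c,\qquad\mathbb EM(M-1)\le\mu^2 .$$
By the Cauchy–Schwarz inequality,
$$\mathbb P(M\ge1)\ge c.\tag{5}$$

Choose one good pair from each clean cylinder that has one. Reroute $\sigma$ through the chosen edges in order, and let the connecting segments be the new gaps. Do this for every gap.

Suppose $j\ge1$ edges are inserted into $\sigma$. Each has axial length at least $\ell/2$, and its length exceeds its axial length by at most $\theta^2\ell$. There are at most $2j$ new gaps. Each has axial length at least $L\ell/4\ge\ell$ and lateral displacement at most $4\theta\sqrt L\,\ell$, so its length exceeds its axial length by at most $32\theta^2\ell$.

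Thus the polygon grows by at most $65j\theta^2\ell$, while the total gap length falls by at least $j\ell/2-64j\theta^2\ell\ge j\ell/4$. Summing over gaps and stages,
$$P_i\le|u-v|+260\,\theta^2(G_0-G_i)\le(1+260\,\theta^2)|u-v|.\tag{6}$$
In particular all the polygons lie in $W$.

### 4.2 Completing the proof of Proposition 9

Let $H_i$ be the event that Lemma 4(a) holds for $W$ at times $t_0,\dots,t_i$. On $H_{i-1}$, the number of members of $V_{t_{i-1}}$ within $\ell_{i-1}/2$ of a gap $\sigma$ is at most
$$C\Lambda^d|\sigma|/\ell_{i-1}=C\Lambda^{-2}|\sigma|/\ell_i .$$
Only these vertices can spoil a cylinder of $\sigma$, and each spoils at most one. Since $L\le\Lambda$, at least $|\sigma|/(4L\ell_i)$ cylinders are clean. By (5) and linearity of expectation,
$$\mathbb E[G_i1_{H_i}]\le(1-c/L)\,\mathbb E[G_{i-1}1_{H_{i-1}}].$$
Now $T/L\ge c(\log\Lambda)^2$, and $H_T$ holds eventually. By Markov's inequality, eventually
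$$G_T\le\exp(-c(\log\Lambda)^2).$$

The final polygon has at most $C/\ell_T\le Cm^{1/(2d)}$ gaps, and all its corners are old. Replace each gap by the path from Proposition 6. These paths have total length at most
$$\Lambda^C\big(G_T+Cm^{-1/(2d)}\big)=o(\theta^2).$$
Together with (6), this proves the proposition. ∎

## 5 A limit on straightness

Here $k\ge1$ and $\gamma\ge0$ are arbitrary. Call an edge *ordinary* if it is shorter than $1$ and neither end is a seed. The *excess* of a polygon from $a$ to $b$ is its length minus $|a-b|$.

**Proposition 10.** *Let $\varepsilon>0$. Eventually the following holds for every self-avoiding path from $u$ to $v$ in the graph at time $t$. If the path has excess at most $\Lambda^{-\beta-(2\beta+1)\varepsilon}$, then its ordinary edges have total length at most $|u-v|/2$.*

### 5.1 Counting chains at one scale

A *$j$-chain at scale $\ell$* is a sequence of oriented ordinary edges $p_1q_1,\dots,p_jq_j$ with lengths in $[\ell,2\ell)$ and at mutual distances at least $2\ell$. Its excess from $a$ to $b$ is that of the polygon $a,p_1,q_1,\dots,p_j,q_j,b$.

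**Lemma 11.** *Fix points $a,b$, numbers $0<\theta\le1\le L$ and $\ell>0$, and an integer $j\ge\max(1,|a-b|/(L\ell))$. The probability that some $j$-chain at scale $\ell$ has excess at most $j\theta^2\ell$ from $a$ to $b$ is at most*
$$\big(CL^{(d+1)/2}\theta^{2(d-1)}\big)^j .$$

*Proof.* Suppose an edge of length at least $\ell$ is created at time $\tau$. Then either $\tau\le(\gamma/\ell)^d$, or the ball of radius $\ell$ about its younger end contains fewer than $k$ earlier points. For a chain these balls are disjoint, and adding points can only destroy the second condition. By the Mecke formula, the intensity of $j$-chains with respect to Lebesgue measure on $(\mathbb R^d)^{2j}$ is therefore at most
$$\Big(2\int_0^\infty\tau\big[1_{\{\tau\le(\gamma/\ell)^d\}}+\mathbb P(\operatorname{Poisson}(\omega\tau\ell^d)<k)\big]\,d\tau\Big)^j=(C\ell^{-2d})^j .$$

Let $e$ be the unit vector from $a$ towards $b$, chosen arbitrarily if $a=b$, and put $\psi(z)=|z|-z\cdot e\ge0$. The excess of a polygon from $a$ to $b$ is the sum of $\psi$ over its sides. Change variables to $g_i=p_i-q_{i-1}$ and $w_i=q_i-p_i$, where $q_0=a$. The chains in question satisfy
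$$\sum_i(\psi(g_i)+\psi(w_i))\le j\theta^2\ell,\qquad\sum_i|g_i|\le2jL\ell .$$
The volume of this set is at most
$$e^{3j}\Big(\int_{\mathbb R^d}e^{-\psi(g)/(\theta^2\ell)-|g|/(L\ell)}\,dg\Big)^j\Big(\int_{|w|<2\ell}e^{-\psi(w)/(\theta^2\ell)}\,dw\Big)^j .$$

Since $1-\cos\phi\ge c\phi^2$ on $[0,\pi]$, the integral of $e^{-\psi/(\theta^2\ell)}$ over the sphere of radius $r$ is at most $C(\theta^2\ell r)^{(d-1)/2}$. So the two integrals are at most $C\theta^{d-1}L^{(d+1)/2}\ell^d$ and $C\theta^{d-1}\ell^d$ respectively. Multiplying the volume by the intensity proves the lemma. ∎

### 5.2 Proof of Proposition 10

Take
$$L=\Lambda^{1+\varepsilon},\qquad\theta^2=\Lambda^{-\beta(1+2\varepsilon)},\qquad h=\lceil3\log_2\Lambda\rceil,\qquad I=\lceil2\log_2t\rceil .$$
The bound in Lemma 11 is then at most $(C\Lambda^{-\varepsilon})^j$. We use the scales $\ell=2^{-i}$ for $0\le i\le I$.

We claim that eventually, for all $a,b\in W$, every $j$-chain at one of these scales with excess $X$ from $a$ to $b$ satisfies
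$$j\le\frac X{\theta^2\ell}+\frac{|a-b|}{L\ell}+2\Lambda,\tag{7}$$
and that the term $2\Lambda$ can be omitted when $(a,b)=(u,v)$ and $i<h$.

For the second assertion, summing Lemma 11 over $j\ge1$ and $i<h$ gives failure probability $O(h\Lambda^{-\varepsilon})$. For the first, sum over $j\ge\Lambda$, over all the scales, and over the $t^{O(1)}$ pairs $a,b$ in a grid of mesh $t^{-3}$ in $W^+$. The result is $O(1/t)$. Moving $a,b$ to the grid changes the first two terms of (7) by $o(1)$. This proves the claim.

Next consider any path from $a$ to $b$, and let $M$ be the total length of its ordinary edges with lengths in $[\ell,2\ell)$. Let $X$ be the excess of the polygon from $a$ to $b$ through just these edges. Its other sides have total length $|a-b|+X-M$. So the projections of the edges onto a line through $a$ and $b$ cover length at least $M-X$.

Choose a maximal subfamily whose projections are at mutual distances at least $2\ell$, and let $j$ be its size. It is a chain with excess at most $X$. Every projection lies in the $4\ell$-neighborhood of a chosen one, so $M-X\le10j\ell$. By (7),
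$$M\le11X/\theta^2+10|a-b|/L+20\Lambda\ell,\tag{8}$$
again without the last term when $(a,b)=(u,v)$ and $i<h$.

Now take a path as in the proposition. Its excess is at most $X_0=\theta^2\Lambda^{-\varepsilon}$, and it lies in $W$. Let $M_i$ be the total length of its ordinary edges with lengths in $[2^{-i},2^{1-i})$. For $i<h$, applying (8) to the whole path gives
$$M_i\le11X_0/\theta^2+C/L .$$

For the finer scales, let $Q_i$ be the length of the polygon from $u$ to $v$ through all edges of the path of length at least $2^{-i}$. The $Q_i$ are nondecreasing and lie in $[\,|u-v|,\,|u-v|+X_0]$.

For $i\ge h$, removing the edges of length at least $2^{h-i}$ cuts the path into at most $C2^{i-h}$ pieces. Apply (8) to each piece with $\ell=2^{-i}$. By the triangle inequality the excesses involved sum to at most $Q_i-Q_{i-h}$. Hence
$$M_i\le11(Q_i-Q_{i-h})/\theta^2+C/L+C\Lambda2^{-h}.$$
Since $\sum_{i\ge h}(Q_i-Q_{i-h})\le hX_0$, we conclude that
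$$\sum_{i=0}^IM_i\le22h\Lambda^{-\varepsilon}+C\Lambda^{-\varepsilon}+C\Lambda^{-1}=o(1).$$

The remaining ordinary edges are shorter than $t^{-2}$. By Lemma 4(a) the path has $O(t\Lambda^d)$ vertices, so these edges also contribute $o(1)$. ∎

## 6 Proof of the main theorems

### 6.1 Removing the obstacles

Perform the iterations of the RRG at the times of a Poisson process of rate $\operatorname{vol}(F)$. The samples are then the restriction to $F$ of a unit-rate space-time Poisson process. Let $B\subset F$ be a compact convex polytope with rational vertices and nonempty interior. There are countably many such $B$.

**Lemma 12.** *There is an almost surely finite stopping time after which every sample in $B$ becomes a vertex, and no other vertex is added in $B$.*

*Proof.* Take a compact connected set $K\subset F$ containing $B$ and $o$. Choose $r>0$ with $5r$ smaller than both $\eta$ and the distance from $K$ to the complement of $F$. Cover $K$ by finitely many open balls of radius $r$ centered in $K$.

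If one ball contains a vertex, any sample in that ball or in a ball meeting it is within $4r$ of a vertex, and so is added unchanged. Since $K$ is connected, all the balls contain vertices after a finite time. From then on every sample in $B$ is added.

A new vertex that differs from its sample is at distance at least $\eta$ from all earlier vertices. After that time it therefore cannot lie in $B$. ∎

In particular the vertices are dense in $F$.

Now let $u,v$ be distinct vertices with $[u,v]\subset F$. Choose $B$ with $[u,v]$ in its interior, and a compact neighborhood $B'$ of $[u,v]$ within that interior. Restart the clock an integer amount of time after the stopping time of Lemma 12, late enough that $u$ and $v$ exist. Take the vertices then in $B$ as the seeds. Only countably many choices are involved, so by the strong Markov property the results of sections 2–5 hold for all of them simultaneously.

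The RRG and the model without boundary now have the same vertices in $B$. For large $\tau$, the number of RRG vertices at time $\tau$ lies between $\operatorname{vol}(B)\tau/2$ and $2\operatorname{vol}(F)\tau$. By Lemma 4(a), all connections attempted by a late arrival in $B'$ have length tending to $0$. They therefore lie in the convex set $B$ and succeed.

So the edges created by late arrivals in $B'$ include those of $\mathcal G(k,\gamma_1)$ and are included in those of $\mathcal G(k,\gamma_2)$, where
$$\gamma_1=\gamma(2\operatorname{vol}F)^{-1/d},\qquad\gamma_2=\gamma(\tfrac12\operatorname{vol}B)^{-1/d}.$$

### 6.2 Completing the proofs

The paths given by Proposition 9 for $\mathcal G(k,\gamma_1)$ have excess tending to $0$, so they eventually lie in $B'$. Their edges are created after time $m^{1/4}\to\infty$. Hence they are eventually paths of the RRG.

The distance $D_n$ is nonincreasing, the number of iterations is asymptotically proportional to time, and successive values of $\Lambda$ differ by a factor of $2$. Therefore
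$$D_n(u,v)\le|u-v|+(\log n)^{-\beta+o(1)}\quad\text{whenever }[u,v]\subset F.\tag{9}$$

For Theorem 1, take any polygonal path in $F$ between two vertices. By density, an arbitrarily small perturbation makes all its corners vertices while keeping it in $F$. Applying (9) to each side shows that $\lim D_n\le\operatorname{dist}_F$. The reverse inequality is immediate. The statement about goal sets follows from density.

For Theorem 2 it remains to prove the lower bound. Let $u,v$ be non-adjacent and let $\varepsilon>0$ be rational. Suppose that for infinitely many $t$ in our sequence, the RRG at time $t$ has a self-avoiding path from $u$ to $v$ with excess at most $\Lambda^{-\beta-(2\beta+1)\varepsilon}$.

Almost surely no three vertices are collinear, so no edge lies in $[u,v]$. Each edge therefore occurs in only finitely many of these paths. Thus for large $t$ the path lies in $B'$ and uses only late edges. These belong to $\mathcal G(k,\gamma_2)$, and their maximum length tends to $0$.

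At most $2\#S$ of these edges touch a seed. By Proposition 10 the path has length at most $|u-v|/2+o(1)$, which is impossible. Interpolating as in (9) and letting $\varepsilon\downarrow0$ proves Theorem 2. ∎

## 7 Discussion

### 7.1 How close to a tree can the network be?

Edges other than parent edges entered the upper bound only in Lemma 8. Suppose $\gamma=0$, and the connection to the second nearest vertex is attempted independently with probability $N^{-\kappa/8}$. The exponent in (3) is then multiplied by at least $ct^{-\kappa/8}$, and the union bound still works. So Theorems 1 and 2 remain true for a network consisting of a tree and $O(n^{1-\kappa/8})$ further edges.

It would be interesting to know how fast the probability can decay. The answer should be related to the dimension of the color boundaries studied in [4].

### 7.2 Other planners

The proofs apply unchanged to the incremental probabilistic roadmap in which every sample is retained and joined, where possible, to its $k\ge2$ nearest predecessors. For that planner Lemma 12 is immediate. The contrast with the negative result of [7] for the batch roadmap comes from keeping the early edges.

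Our results concern shortest paths in the whole graph. They make no assertion about RRT\*, which keeps only a locally rewired tree and raises separate difficulties [12].

### 7.3 Heuristics for the rate

This subsection is not rigorous. At one scale, edges within angle $\theta$ of the desired direction can cover a fraction $1/L$ of a route, at a relative cost $\theta^2$ on the part covered, when $L$ and $\theta$ are related as in (4). With order $\log n$ scales one needs $L$ of order $\log n$, which gives excess of order $(\log n)^{-\beta}$.

Our proofs lose lower-order factors in separating the scales, and we expect that the $o(1)$ in Theorem 2 can be replaced by constant factors. The theorem also shows the price of using so few connections: reaching excess $\varepsilon$ takes $\exp(\varepsilon^{-1/\beta+o(1)})$ samples. Larger $k$ may well be preferable for a finite budget, but it does not change the limit or, if fixed, the exponent.
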